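\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Saddle Points and Information Refinement in Multi-Battle Team Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Gao, Lu, and Wang (2026) show that, in a majority-rule team contest
with pairwise all-pay battles, finer public information about past
outcomes spreads out each contestant's expenditure while preserving its
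mean. The curvature of the technology then ranks expected output. We give
a short, self-contained proof. The difficult step is uniqueness of
equilibrium in one battle with private abilities. We write down one
equilibrium by a single integral and use the fact that the battle has the
best replies of a zero-sum game. The known strategies must then be optimal
against every equilibrium, and this determines all equilibrium bid
distributions. The proof imports no result on auctions and needs no
analysis of gaps, atoms, or differential equations. It covers discrete and
continuous abilities at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

When two teams fight a series of one-on-one battles and the majority
decides, a contestant's stake depends on the chance that his own battle
tips the result. An organizer can influence his assessment of that chance
by announcing earlier results, or by scheduling battles so that there are
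more results to announce. \citet{cglw} determine what such information
does. Their Theorem~1 says that finer information produces a
mean-preserving spread of every contestant's expenditure. Expected output
therefore falls under convex output costs and rises under concave ones.

Once equilibrium play is known, their theorem follows in a few lines from
iterated expectations and Jensen's inequality. The work lies in showing
that every equilibrium of a battle is a rescaled copy of one fixed
distribution. For finitely many types, \citet{cglw} take uniqueness from
\citet{siegel} and describe the equilibrium by subdividing and pairing
types, following \citet{clb}. For smooth types they give a second
argument, which takes the structure of equilibria from \citet{al} and
solves a differential equation.

We replace all of this by one elementary lemma. Represent each player's
ability distribution by a decreasing density whose height is his ability.
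Both players then use the same bid function, the tail integral of the
product of the two densities, and optimality is visible from the sign of
one integrand. Next, crediting each player with his opponent's cost makes
the battle constant-sum, so its equilibria are interchangeable. The
explicit strategy is thus a best reply to the opponent's strategy in
\emph{any} equilibrium. Since it uses an entire interval of bids, it
reveals the slope of the opponent's bid distribution throughout that
interval, and uniqueness follows. The result is the full theorem, for
every equilibrium and for all ability distributions with compact support
in $(0,\infty)$.

The closest work on the single battle is \citet{ding}, who solves the
two-bidder all-pay auction explicitly for arbitrary bounded value
distributions; see also \citet{zheng}. The statement of our
Lemma~\ref{lem:unit} is covered by Ding's Theorem~1, and our equilibrium
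is the same one, indexed by the cumulative inverse ability that appears in
\citet{ding} and \citet{clb}. The proofs differ. Ding starts from four
cited properties of an arbitrary equilibrium (no gaps, restrictions on
atoms, a common support, and monotonicity), passes to quantile bid
functions, and derives first-order conditions almost everywhere by convex
analysis. Interchangeability lets us skip the first three properties, the
quantile representation of an unknown equilibrium, and the matching
equation between the two players. Monotonicity takes one line.

The tools we combine are known. Strategically zero-sum games go back to
\citet{mv}, and \citet{pavlov} uses this structure of the two-bidder
all-pay auction to study communication. Interchangeability is applied to
Tullock contests by \citet{kp} and \citet{ewerhart}, and \citet{fkl}
combine it with an explicit pure equilibrium to prove uniqueness.
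Recovering a function from incentive inequalities is the envelope argument
familiar from \citet{myerson}. History independence of battle outcomes is
due to \citet{flp}, and the final coupling is that of \citet{cglw}. Our
contribution is the shorter route to the theorem that these tools provide.

Section~\ref{sec:model} sets out the contest and
Section~\ref{sec:example} works through its simplest case.
Section~\ref{sec:equilibrium} describes equilibrium,
Section~\ref{sec:refinement} proves the theorem, and
Section~\ref{sec:applications} records its consequences for design.
Section~\ref{sec:conclusion} closes. The two equilibrium proofs are given
in full in the Appendix.

\section{Model}\label{sec:model}

The model is that of \citet{cglw}, with weaker assumptions on abilities
and technology.

\subsection{Teams, types, and payoffs}

Teams $A$ and $B$ fight battles $t=1,\ldots,2n+1$, all of which are
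played. Team $i$ is represented in battle $t$ by a player $i(t)$ who
appears nowhere else. He privately observes his ability $\alpha^{i(t)}$.
Abilities are independent, and each has a commonly known distribution with
compact support in $(0,\infty)$. This includes both the finite and the
smooth specification of \citet{cglw}.

A player of ability $\alpha$ who spends $e\geq0$ has \emph{ability-scaled
expenditure} $y=\alpha e$ and output $\gamma(y)$, where $\gamma$ is
continuous and strictly increasing with $\gamma(0)=0$. Output costs are
called convex, concave, or linear when $\gamma$ is concave, convex, or
linear, respectively. The higher output, equivalently the higher $y$, wins
the battle, and ties are broken by independent fair lotteries. Write $W_t$
for the winning team and $W=(W_t)_t$.

The winner of battle $t$ receives $\pi_t\geq0$, each member of the team
with at least $n+1$ wins receives $V>0$, and everyone pays his own
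expenditure. Given the other winners, winning battle $t$ is worth
\begin{equation}\label{eq:Y}
Y_t=\pi_t+V\,\mathbf 1\{A\text{ wins exactly $n$ of the other battles}\}
\end{equation}
to either of its players.

\subsection{Temporal structure and disclosure}

A \emph{design} divides the battles into ordered blocks and commits to
public signals. Let $M_t$ denote all public information available in
battle $t$. It is a measurable function of the winners in earlier blocks
and of a randomization device $\xi$, which is independent of abilities and
of all other lotteries. A player observes only $M_t$ and his own ability.

An \emph{equilibrium} is a perfect Bayesian equilibrium. At each value of
$M_t$, the two players share a belief about the past, derived from Bayes'
rule on path, regard current and later abilities as independent draws from
the priors, and best respond for almost every ability.
Remark~\ref{rem:nash} shows that the restrictions off path are immaterial.

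The \emph{effective prize spread} of battle $t$ is the expectation of
$Y_t$ given $M_t$. We keep the recording convention of \citet{cglw}: when
this spread is zero, an independent lottery names $A$ the winner with the
probability $\mu_t$ defined in Subsection~\ref{subsec:component}.

\section{Illustrative Example}\label{sec:example}

\textbf{Setup.}\quad
Take three battles, let every ability equal one, and set $V=1$,
$\pi_t=0$, and $\gamma(y)=y^\rho$ with $\rho>0$.
\medskip

\textbf{Component battles.}\quad
For a prize of one, uniform bidding on $[0,1]$ is an equilibrium. By
interchangeability, which we prove in Appendix~\ref{app:unit}, uniform
bidding is also a best reply to the opponent's strategy in any other
equilibrium. If a bid $z$ beats that strategy with probability $w(z)$,
then $w(z)-z$ equals its maximum for almost every $z\in(0,1)$. The maximum
is zero, since $w(0)\geq0$ and $w\leq1$. So the opponent bids uniformly
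too. The general uniqueness proof is this argument with a variable slope.
\medskip

\textbf{Disclosure.}\quad
Without disclosure, battle $3$ has spread $1/2$. If the first two results
are announced, its spread is $0$ or $1$ with equal probability. Bids scale
with the spread, so a player's expected output moves from
$2^{-\rho}/(\rho+1)$ to $2^{-1}/(\rho+1)$. It falls if $\rho<1$ and rises
if $\rho>1$.

\section{Equilibrium Analysis}\label{sec:equilibrium}

\subsection{Component battles}\label{subsec:component}

Fix a battle and drop its index. In the associated \emph{unit battle},
player $i$ bids $z\geq0$ and receives $\mathbf 1\{i\text{ wins}\}-z/\alpha^i$.
The higher bid wins and ties are fair.

We encode the distribution of $\alpha^i$ by a nonincreasing probability
density $a_i$ on $(0,\infty)$ such that
\begin{equation}\label{eq:density}
\text{if $S_i$ has density $a_i$, then $a_i(S_i)$ is distributed as $\alpha^i$.}
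\end{equation}
With finitely many types, give each type a rectangle whose height is its
ability and whose area is its probability, and line the rectangles up from
tallest to shortest. In general, write $\alpha^i=Q_i(U)$ with $U$ uniform
on $(0,1)$ and $Q_i$ nonincreasing. Put
$L_i(u)=\int_0^u dx/Q_i(x)$ and $\Lambda_i=L_i(1)$, and let
$a_i=Q_i\circ L_i^{-1}$ on $(0,\Lambda_i)$ and $a_i=0$ afterwards. Then
$S_i=L_i(U)$ has distribution function $L_i^{-1}$, hence density $a_i$,
and $a_i(S_i)=Q_i(U)$.

Take $S_A$ and $S_B$ independent, and define
\begin{equation}\label{eq:bid}
b(s)=\int_s^\infty a_A(x)\,a_B(x)\,dx .
\end{equation}
With $\Lambda=\min\{\Lambda_A,\Lambda_B\}$, the function $b$ decreases
continuously and strictly on $[0,\Lambda]$ from $\bar b=b(0)$ to zero, and
it vanishes afterwards.

\begin{lemma}[Unit battle]\label{lem:unit}
The unit battle has an equilibrium. In every equilibrium, the ability and
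bid $(\alpha^i,Z^i)$ of player $i$ have the joint distribution of
$(a_i(S_i),b(S_i))$, and $A$ wins with probability
$\Pr(S_A<S_B)\in(0,1)$.
\end{lemma}

\begin{proof}
The argument is in Appendix~\ref{app:unit}.
\end{proof}

Restoring the index, we write $Z^{i(t)}$ for the bid, $b_t$ for the
function~\eqref{eq:bid}, and $\mu_t$ for the winning probability of $A$.

\subsection{The overall contest}\label{subsec:overall}

Under the \emph{reference law}, the winners $W_t$ are independent of one
another and of $\xi$, with $\Pr(W_t=A)=\mu_t$. This law does not depend on
the design. Signals are functions of $(W,\xi)$, so on this one probability
space a design defines an \emph{information profile} $\F=(\F_t)_t$ by
$\F_t=\sigma(M_t)$. When two designs are compared, $\xi$ collects the
devices of both. Set
\[
V_t^{\F}=\E[Y_t\mid\F_t].
\]

\begin{proposition}[Equilibrium play]\label{prop:play}
Every design has an equilibrium. In every equilibrium, $(W,\xi)$ follows
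the reference law, and for each player
\begin{equation}\label{eq:play}
\bigl(M_t,\alpha^{i(t)},y^{i(t)}\bigr)
\quad\text{is distributed as}\quad
\bigl(M_t,\alpha^{i(t)},V_t^{\F}Z^{i(t)}\bigr),
\end{equation}
where on the right the pair $(\alpha^{i(t)},Z^{i(t)})$ is drawn as in
Lemma~\ref{lem:unit}, independently of $(W,\xi)$.
\end{proposition}

\begin{proof}
The argument, a backward induction, is in Appendix~\ref{app:play}.
\end{proof}

\section{Information Refinement and Convex Order}\label{sec:refinement}

A profile $\G$ \emph{refines} $\F$ if $\F_t\subseteq\G_t$ for all $t$. The
two profiles may come from different block structures. Let $TE(\F)$ be
expected total output, and define the \emph{output response}
\[
\phi_t(v)=\E\left[\gamma\bigl(vZ^{A(t)}\bigr)+\gamma\bigl(vZ^{B(t)}\bigr)\right].
\]
Bids and spreads are bounded, so all expectations below are finite.

\begin{theorem}[{\citealp[Theorem~1]{cglw}}]\label{thm:main}
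Let $\G$ refine $\F$, and take any equilibrium under each.
\begin{enumerate}[leftmargin=*]
\item Each player's ability-scaled expenditures in the two equilibria
admit a coupling with
\[
y_{\F}^{i(t)}
=\E\left[y_{\G}^{i(t)}\mid\F_t,\alpha^{i(t)},Z^{i(t)}\right],
\]
and the same identity holds for his expenditures $e=y/\alpha$. In both
cases the variable under $\G$ is a mean-preserving spread of the one under
$\F$.
\item Each player's expected expenditure, and thus the expected aggregate,
is the same under $\F$ and $\G$.
\item $TE(\F)\geq TE(\G)$ for convex output costs, $TE(\F)\leq TE(\G)$ for
concave output costs, and $TE(\F)=TE(\G)$ for linear output costs.
\end{enumerate}
An inequality in part~3 is strict if, for some $t$, the conditional
distribution of $V_t^{\G}$ given $\F_t$ is nondegenerate with positive
probability and $\phi_t$ is strictly concave (respectively, strictly
convex) on the interval spanned by the spreads.
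\end{theorem}

\begin{proof}
By Proposition~\ref{prop:play}, we may use one pair
$(\alpha,Z)=(\alpha^{i(t)},Z^{i(t)})$, independent of $(W,\xi)$, and set
$y_{\F}=V_t^{\F}Z$ and $y_{\G}=V_t^{\G}Z$. Since $\F_t\subseteq\G_t$, we
have $\E[V_t^{\G}\mid\F_t]=V_t^{\F}$. Independence then gives
\[
\E[y_{\G}\mid\F_t,\alpha,Z]=Z\,\E[V_t^{\G}\mid\F_t]=y_{\F}.
\]
Dividing by $\alpha$ completes part~1, and taking expectations gives
part~2.

By~\eqref{eq:play}, $TE(\F)=\sum_t\E[\phi_t(V_t^{\F})]$, and likewise for
$\G$. As a mixture of the maps $v\mapsto\gamma(vz)$, the function $\phi_t$
is concave, convex, or linear whenever $\gamma$ is. Part~3 is thus
Jensen's inequality for $V_t^{\G}$ conditional on $\F_t$. For a strictly
concave or strictly convex $\phi_t$, that inequality is strict wherever
the conditional distribution is nondegenerate.
\end{proof}

No proof of the theorem can avoid uniqueness of bid distributions. Taking
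$\G=\F$ makes a player's expenditures in any two equilibria
mean-preserving spreads of each other, and so equal in distribution.

\section{Disclosure, Timing, and Expenditure}\label{sec:applications}

The design results of \citet{cglw} now follow for all the ability
distributions allowed here.

\begin{corollary}[Design comparisons]\label{cor:design}
Suppose output costs are convex. For fixed blocks, expected output is
highest with no disclosure and lowest with full disclosure of earlier
winners. Under full disclosure, splitting blocks into consecutive
sub-blocks weakly lowers it. Concave costs reverse these rankings. For
every technology and every design, player $i(t)$ spends
$\E[Y_t]\int_0^\infty b_t(s)\,ds$ in expectation.
\end{corollary}

\begin{proof}
Each $\F_t$ lies between the trivial $\sigma$-field and the one generated
by $\xi$ and the winners in earlier blocks. The latter gives the same
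spreads as full disclosure, because $\xi$ is independent of $W$. Under
full disclosure, splitting blocks weakly enlarges every $\F_t$. Now apply
Theorem~\ref{thm:main}. Finally, $\E[V_t^{\F}]=\E[Y_t]$, and
$\E[b(S_i)/a_i(S_i)]=\int_0^\infty b(s)\,ds$ because $S_i$ has density
$a_i$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The information-refinement theorem needs one nontrivial fact about a
battle: its equilibrium is unique in distribution. Because the battle is
strategically zero-sum, one explicit equilibrium is enough to identify all
the others, and no preliminary study of their supports is required.
Rescaling, backward induction, and Jensen's inequality do the rest.

\appendix
\section*{Appendix}

\section{Equilibrium Proofs}

\subsection{Proof of Lemma~\ref{lem:unit}}\label{app:unit}

Throughout, $j$ is the opponent of $i$.

\emph{One equilibrium.} By~\eqref{eq:density}, we may regard player $i$ as
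drawing $S_i$ and having ability $a_i(S_i)$; any information in $S_i$
beyond his ability is private randomization. Let $\sigma_i$ be the
strategy of bidding $b(S_i)$. Since $S_A<\Lambda_A$ and $S_B<\Lambda_B$,
the smaller draw lies below $\Lambda$, so almost surely the player with
the smaller draw bids strictly more. Thus $A$ wins with probability
$\Pr(S_A<S_B)$, which lies in $(0,1)$ because both densities are positive
on $(0,\Lambda)$.

Fix $S_i=s$ and $\alpha=a_i(s)$, and for $r\geq0$ put
\[
f(r)=\Pr(S_j>r)-\frac{b(r)}{\alpha}
=\int_r^\infty a_j(x)\left(1-\frac{a_i(x)}{\alpha}\right)dx .
\]
The integrand is nonpositive for $x<s$ and nonnegative for $x>s$, so $s$
maximizes $f$. Against $\sigma_j$, the prescribed bid earns $f(s)$. Any
bid in $[0,\bar b]$ equals $b(r)$ for some $r\in[0,\Lambda]$ and loses
when $S_j<r$, so it earns at most $f(r)$. A bid above $\bar b$ earns less
than $1-\bar b/\alpha=f(0)$. Hence $\sigma=(\sigma_A,\sigma_B)$ is an
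equilibrium.

\emph{Interchange.} Let $\tau$ be any equilibrium. For a pair of
strategies, define
\[
K=\Pr(A\text{ wins})-\E[Z^A/\alpha^A]+\E[Z^B/\alpha^B].
\]
Each expected cost depends only on that player's own strategy. It is at
most one for an equilibrium strategy, since bidding zero yields a
nonnegative payoff. Up to terms he does not control, $A$'s ex ante payoff
is $K$ and $B$'s is $-K$. The equilibrium conditions for $\sigma$ and
$\tau$ therefore give
\[
K(\sigma_A,\sigma_B)\geq K(\tau_A,\sigma_B)\geq K(\tau_A,\tau_B)
\geq K(\sigma_A,\tau_B)\geq K(\sigma_A,\sigma_B).
\]
All these numbers are equal. So, for each $i$, the strategies $\tau_i$ and
$\sigma_j$ are best replies to each other. As usual, a strategy that is
optimal ex ante almost surely chooses a bid that is optimal for the
realized ability.

\emph{The bid distribution.} Let $w(z)$ be the probability that a bid $z$
wins against $\tau_i$. Being a best reply to $\sigma_j$, the strategy
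$\tau_i$ does not bid above $\bar b$, so $w=1$ on $(\bar b,\infty)$. For
$z\in(0,\bar b)$, let $c(z)=1/a_j(b^{-1}(z))$ be the marginal cost of the
type who bids $z$ under $\sigma_j$. This function is bounded and monotone,
and it does not depend on $\tau$.

Now $\sigma_j$ is a best reply to $\tau_i$, and $S_j$ has positive density
on $(0,\Lambda)$. Hence, for all $z$ in a dense subset $D$ of
$(0,\bar b)$,
\begin{equation}\label{eq:ic}
w(z')-w(z)\leq c(z)(z'-z)\qquad\text{for all }z'\geq0 .
\end{equation}
Applying this at two points $z<z'$ of $D$ gives
\[
c(z')(z'-z)\leq w(z')-w(z)\leq c(z)(z'-z).
\]
Sum these bounds over ever finer partitions with points in $D$. The outer
terms are Riemann sums for $c$, so $w(z')-w(z)=\int_z^{z'}c$. Also,
letting $z'\downarrow\bar b$ in~\eqref{eq:ic} gives
$1-w(z)\leq c(z)(\bar b-z)$, so $w(z)\to1$ as $z\uparrow\bar b$ in $D$.
Therefore
\[
w(z)=1-\int_z^{\bar b}c(x)\,dx\qquad\text{for }z\in D .
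\]
The distribution function of the bid under $\tau_i$ is the right limit of
the monotone function $w$. It thus equals this expression on $[0,\bar b)$
and equals one from $\bar b$ on, whatever the equilibrium $\tau$.

\emph{The joint distribution.} If $z$ is optimal for ability $\alpha$ and
$z'$ for $\alpha'>\alpha$, adding the two optimality inequalities gives
$(z'-z)(1/\alpha-1/\alpha')\geq0$, so $z'\geq z$. Under $\tau_i$, the
events $\{\alpha^i\leq x\}$ and $\{Z^i\leq z\}$ are therefore nested up to
a null set, and the probability of their intersection is the smaller of
their probabilities. So the marginals determine the joint distribution,
which must be the one under $\sigma_i$. The two players' bids are
independent, so the winning probability is also the same as under
$\sigma$. \qed

\subsection{Proof of Proposition~\ref{prop:play}}\label{app:play}

Number the battles so that earlier blocks come first. Then $M_t$ depends
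only on $\xi,W_1,\ldots,W_{t-1}$, and we may resolve the battles one at a
time. Call battle $t$ \emph{history independent} if $A$ wins it with
probability $\mu_t$ at every value of $M_t$. Each battle uses fresh
abilities and lotteries. The winner of a history-independent battle is
therefore independent of $\xi$ and of all previous play, even after a
deviation.

Suppose that all battles after $t$ are history independent, and fix a
value of $M_t$. The earlier winners are already determined and the later
ones are independent draws, so nothing in battle $t$ affects their joint
distribution. By~\eqref{eq:Y}, a player of ability $\alpha$ who chooses
$y$ receives, up to an additive constant,
\[
v\Pr(\text{win})-y/\alpha ,
\]
where $v$ is the effective prize spread. If $v>0$, substituting $y=vz$ and
dividing by $v$ gives the unit battle. The two players then best respond
exactly when their bids $y/v$ form an equilibrium of that battle, and
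Lemma~\ref{lem:unit} applies. If $v=0$, they best respond exactly when
they spend nothing, and the recording convention applies. In both cases
battle $t$ is history independent, and $(\alpha^{i(t)},y^{i(t)})$ has the
conditional distribution of $(\alpha^{i(t)},vZ^{i(t)})$.

By backward induction, all battles are history independent in every
equilibrium. Thus $(W,\xi)$ has the reference law, Bayes' rule gives
$v=V_t^{\F}$ almost surely, and~\eqref{eq:play} follows.

For existence, take beliefs to be conditional distributions under the
reference law, and let player $i(t)$ choose $y=V_t^{\F}b_t(S_i)$, with a
fresh draw $S_i$ as in Appendix~\ref{app:unit}. All battles are then
history independent, so the beliefs obey Bayes' rule, and the calculation
above shows that every player best responds. \qed

\begin{remark}[Off-path beliefs]\label{rem:nash}
The same description holds in every Bayesian Nash equilibrium. Later play
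depends on battle $t$ only through $W_t$, and the two players' team-prize
payoffs sum to $V$. At almost every signal they therefore have the same
gain from winning, a priori of either sign. If the recording convention
applies, or if the gain is positive, $A$ wins with probability $\mu_t$.
Otherwise neither player spends, and $A$ wins with probability $1/2$. So,
given $\xi$ and the earlier winners, each team wins each battle with
positive probability. The equilibrium law of $(W,\xi)$ thus has the same
null sets as the reference law, and no deviation gives such a set positive
probability. The induction above then goes through with ``almost every
value of $M_t$'' in place of ``every value.''
\end{remark}

\begin{thebibliography}{99}

\bibitem[Amann and Leininger(1996)]{al}
Amann, E., and W. Leininger (1996). Asymmetric all-pay auctions with
incomplete information: The two-player case. \emph{Games and Economic
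Behavior} 14, 1--18.

\bibitem[Chen et~al.(2026)]{cglw}
Chen, B., R. Gao, J. Lu, and Z. Wang (2026). Outcome disclosure and
temporal refinement in multi-battle team contests. arXiv:2608.22694.

\bibitem[Chen, Lu, and Bai(2026)]{clb}
Chen, Lu, and Bai (2026). Work on the regularization of all-pay auctions
with discrete private values, cited as described in arXiv:2608.22694.

\bibitem[Ding(2026)]{ding}
Ding, Y. (2026). An explicit solution for the two-bidder all-pay auction
with arbitrary type distributions. arXiv:2609.14041.

\bibitem[Ewerhart(2017)]{ewerhart}
Ewerhart, C. (2017). Revenue ranking of optimally biased contests: The
case of two players. \emph{Economics Letters} 157, 167--170.

\bibitem[Fan et~al.(2026)]{fkl}
Fan, S., Z. Kuang, and J. Lu (2026). Generalized multidimensional contests
with asymmetric players: Equilibrium and optimal prize design.
arXiv:2602.21564.

\bibitem[Fu et~al.(2015)]{flp}
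Fu, Q., J. Lu, and Y. Pan (2015). Team contests with multiple pairwise
battles. \emph{American Economic Review} 105, 2120--2140.

\bibitem[Klumpp and Polborn(2006)]{kp}
Klumpp, T., and M. K. Polborn (2006). Primaries and the New Hampshire
effect. \emph{Journal of Public Economics} 90, 1073--1114.

\bibitem[Moulin and Vial(1978)]{mv}
Moulin, H., and J.-P. Vial (1978). Strategically zero-sum games: The class
of games whose completely mixed equilibria cannot be improved upon.
\emph{International Journal of Game Theory} 7, 201--221.

\bibitem[Myerson(1981)]{myerson}
Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of
Operations Research} 6, 58--73.

\bibitem[Pavlov(2023)]{pavlov}
Pavlov, G. (2023). Correlated equilibria and communication equilibria in
all-pay auctions. \emph{Review of Economic Design},
doi:10.1007/s10058-023-00333-x.

\bibitem[Siegel(2014)]{siegel}
Siegel, R. (2014). Asymmetric all-pay auctions with interdependent
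valuations. \emph{Journal of Economic Theory} 153, 684--702.

\bibitem[Zheng(2019)]{zheng}
Zheng, C. Z. (2019). Necessary and sufficient conditions for peace:
Implementability versus security. \emph{Journal of Economic Theory} 180,
135--166.

\end{thebibliography}

\end{document}
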